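\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hol}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sP}{\mathcal P}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\Kum}{\mathrm{Kum}}
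\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Tate--Shafarevich twists: the known types]
{Tate--Shafarevich twists of Lagrangian fibrations:
the known deformation types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperk\"ahler manifolds, Lagrangian fibrations,
Tate--Shafarevich group, degenerate twistor deformations}
\subjclass[2020]{14J42, 14D06, 14F22, 32J27}

\begin{abstract}
We prove Sacc\`a's conjecture for all known deformation types of
hyperk\"ahler manifolds: a K\"ahler Tate--Shafarevich twist of a Lagrangian
fibration is deformation equivalent to the original manifold. No assumption
is made on the singular fibres. More precisely, every twist in Fujiki's class
is bimeromorphic to a degenerate twistor deformation.
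\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a hyperk\"ahler manifold of dimension $2n$, that is, a simply
connected compact K\"ahler manifold whose holomorphic $2$-forms are the
multiples of a symplectic form $\sigma$. Let
$$f\colon X\to B=\PP^n$$
be a Lagrangian fibration. One can cut $X$ into the preimages of small open
subsets of $B$, and glue the pieces again by flows of vertical vector fields.
The resulting fibrations $X^\varphi\to B$ are the {\bf Tate--Shafarevich
twists} of $f$. They are indexed by an abelian group $\Sha$, with identity
component $\Sha^0$.

For an elliptic K3 surface with a section, $\Sha$ is connected by Kodaira's
theory (see \cite[\S1.5]{FM94}). For $n\ge2$, which we assume from now on,
there are two kinds of twists.
\begin{enumerate}
\item[(I)] If $\varphi\in\Sha^0$, then $X^\varphi$ is a {\bf degenerate
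twistor deformation} of $X$ \cite{AR25}. It is hyperk\"ahler
\cite{Aba24}, \cite{SV24}, and in general not algebraic.
\item[(II)] If $\varphi\notin\Sha^0$, then $X^\varphi$ is still holomorphic
symplectic, but it need not be K\"ahler, nor homeomorphic to $X$. The
Bogomolov--Guan manifolds arise in this way \cite[Remark 5.3.13]{Aba24}.
\end{enumerate}
A K\"ahler twist of the second kind is again hyperk\"ahler. Twisting is
therefore a conceivable way of producing new deformation types from the
{\bf known types}
$$\Kn,\qquad \Kum_n,\qquad \mathrm{OG6},\qquad \mathrm{OG10}.$$

Sacc\`a \cite{Sac24} attached to each projective Lagrangian fibration with
integral fibres a twist with a section, the compactified Albanese fibration.
She showed that the two total spaces have the same rational Hodge structures,
and conjectured that they are deformation equivalent. In the general form
given by Bai \cite[Conjecture 1]{Bai26}, {\bf Sacc\`a's conjecture} says that
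$X$ and $X^\varphi$ are deformation equivalent whenever both are projective.

Bai extended the comparison of Hodge structures to this setting. He also
proved the conjecture when $\varphi$ is torsion and both fibrations have
$C^\infty$ sections. As he points out, many fibrations of type $\Kn$ have no
such section. The twists of fibrations built from K3 surfaces and from cubic
fourfolds have been studied by Markman \cite{Mar14}, Huybrechts and Mattei
\cite{HM25}, and Dutta, Mattei and Shinder \cite{DMS24}.

Our main result is that twisting never leads out of a known type.

\begin{thm}\label{main}
Let $f\colon X\to\PP^n$ be a Lagrangian fibration on a hyperk\"ahler manifold
of type $\Kn$, $\Kum_n$, $\mathrm{OG6}$ or $\mathrm{OG10}$. Then every
K\"ahler Tate--Shafarevich twist $X^\varphi$ is deformation equivalent to $X$.
\end{thm}

Neither manifold is required to be projective, and $\varphi$ is not required
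to be torsion, even modulo $\Sha^0$. The theorem follows from a more precise
one, which also covers non-K\"ahler twists. Recall that {\bf Fujiki's class}
consists of the compact manifolds bimeromorphic to K\"ahler ones.

\begin{thm}\label{bimero}
Let $f$ be as in Theorem \ref{main}. For $\varphi\in\Sha$ the following are
equivalent:
\begin{enumerate}
\item $X^\varphi$ is in Fujiki's class;
\item $b_2(X^\varphi)=b_2(X)$;
\item for some $\tau\in\Sha^0$ there is a bimeromorphic map
$X^\tau\dashrightarrow X^\varphi$ over $B$.
\end{enumerate}
For the types $\Kn$, $\mathrm{OG6}$ and $\mathrm{OG10}$ these conditions hold
for every $\varphi\in\Sha$.
\end{thm}

The implication $(1)\Rightarrow(2)$ is due to Abasheva \cite{Aba24}; the
point is $(2)\Rightarrow(3)$. In the setting of Sacc\`a's original conjecture
we obtain an isomorphism.

\begin{cor}\label{integral}
Let $f$ be as in Theorem \ref{main}, with integral fibres. Then every twist
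in Fujiki's class is isomorphic over $B$ to a degenerate twistor deformation.
In particular, some degenerate twistor deformation of $f$ has a holomorphic
section, and $f$ has a $C^\infty$ section.
\end{cor}

For the known types, this answers the question about $C^\infty$ sections left
open in the introduction of \cite{Bai26}.

In Section \ref{s:sha} we attach to a twist a class in $H^3(X,\ZZ)$. In
Section \ref{s:crit} we prove $(2)\Rightarrow(3)$ for any deformation type,
under three hypotheses (K), (D), (T). For the known types, (K) is a theorem
of Kim. We verify (D) in Section \ref{s:deg} and (T) in Section \ref{s:tors},
and we conclude in Section \ref{s:proof}. The last section says what remains
open for other deformation types.

\section{The Tate--Shafarevich group of a Lagrangian fibration}\label{s:sha}

\subsection{Notation and known facts}\label{ss:facts}
We write $X_W=f^{-1}(W)$ and $\ell=c_1(f^*\hol(1))$, and we denote the
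Beauville--Bogomolov form by $(\ ,\ )$. The map $f$ is equidimensional. Let
$j\colon U\hookrightarrow B$ be the set of its regular values, $F$ a smooth
fibre, and $V$ the local system on $U$ with stalk $H^1(F,\ZZ)$. The image of
$H^2(X,\QQ)\to H^2(F,\QQ)$ is a line, spanned by a primitive polarization
$\theta\in H^2(F,\ZZ)$. By Deligne's theorem, this line is the space of
monodromy invariants.

Let $\sA$ be the sheaf on $B$ of the automorphisms which are locally time one
flows of vertical holomorphic vector fields. Thus we have an exact sequence
$$0\to\Gamma\to f_*T_{X/B}\to\sA\to0,\qquad f_*T_{X/B}\cong\Omega^1_B .$$
By definition $\Sha=H^1(B,\sA)$, and $\Sha^0$ is the image of
$H^1(B,\Omega^1_B)\cong\CC$. For a cocycle $(\varphi_{ij})$ on a covering
$(W_i)$, the twist $X^\varphi$ is obtained by gluing $x\in X_{W_j}$ to
$\varphi_{ij}(x)\in X_{W_i}$. Twisting does not change $\sA$, and
$(X^\varphi)^\psi=X^{\varphi+\psi}$.

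We use the following facts; see \cite[\S\S1--2]{Aba24}, which builds on
\cite{AR25}, and also \cite{SV24}.
\begin{enumerate}
\item[(a)] The twists by $\Sha^0$ form a family over $\CC$. Its members are
complex structures on the fixed differentiable fibration $f$, with periods
$[\sigma]+u\ell$, $u\in\CC$. All of them are K\"ahler, and some are
projective.
\item[(b)] (Matsushita) $R^if_*\hol_X\cong\Omega^i_B$, and contraction with a
K\"ahler form is an isomorphism
$\lambda\colon f_*T_{X/B}\to R^1f_*\hol_X$. If the K\"ahler class is scaled
so as to restrict to $\theta$, then $\lambda(\Gamma)\subset R^1f_*\QQ$.
\end{enumerate}

Replacing $X$ by $X^\tau$, with $\tau\in\Sha^0$, changes neither the
collection of all twists nor that of the degenerate twistor deformations. So
by (a) {\bf we may and do assume that $X$ is projective}. Then $X_U$ is a
torsor under an algebraic abelian scheme $P\to U$, and $\theta$ defines an
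isogeny
$$\lambda\colon P\to\widehat P=\Pic^0(X_U/U).$$
We fix signs so that its differential is the map $\lambda$ of (b).

\subsection{Multiplicities of the fibres}

\begin{lem}\label{mult}
Let $D\subset B$ be a prime divisor.
\begin{enumerate}
\item The multiplicities of the components of $f^*D$ have greatest common
divisor $1$.
\item $f$ has a section over a general small disc transversal to $D$.
\item $\lambda(\Gamma)\subset R^1f_*\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $f^*D=mD'$. The class $\ell$ is primitive \cite{KV19}, so $m$
divides $\deg D$ and $\hol_X(D')=f^*\hol(\deg D/m)$. All sections of this
line bundle come from $B$. Hence $D$ is $m$ times a divisor, and $m=1$.

(2) Over the field of germs of meromorphic functions on the disc, $X$ is a
torsor under an abelian variety. A small curve transversal to a component of
multiplicity $m$ is a point of degree $m$, so $m$ kills the class of the
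torsor. By (1) the torsor is trivial. A meromorphic section over a disc is
holomorphic.

(3) Let $W\subset B$ be a ball, and take $F\subset X_W$. The group
$H_1(X_{W\cap U},\ZZ)$ maps onto $H_1(X_W,\ZZ)$. So the cokernel of
$H_1(F,\ZZ)\to H_1(X_W,\ZZ)$ is a quotient of $H_1(W\cap U,\ZZ)$, which is
generated by meridians. In this cokernel a meridian is killed by each
multiplicity occurring above it. By (1) the cokernel vanishes. Hence a class
in $H^1(X_W,\QQ)$ is integral as soon as its restriction to $F$ is. This
applies to the sections of $\lambda(\Gamma)$, because $\theta$ is integral.
\end{proof}

\subsection{The class of a twist}
As in \cite{Mar14} and \cite{AR25}, we compare $\sA$ with the relative Picard
sheaf. Put
$$\sP=R^1f_*\hol_X/R^1f_*\ZZ,\qquad
\sN=\ker(R^2f_*\ZZ\to R^2f_*\hol_X).$$
The exponential sequence gives
\begin{equation}\label{pic}
0\to\sP\to R^1f_*\hol_X^*\to\sN\to0 .
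\end{equation}
Consider the connecting maps
$$H^0(B,\sN)\xrightarrow{\ \partial\ }H^1(B,\sP)
\xrightarrow{\ \delta\ }H^2(B,R^1f_*\ZZ).$$
Up to sign, $\delta\partial$ is the restriction of the Leray differential
$d_2$. Indeed, the shifted cone of
$\tau_{\le1}Rf_*\hol_X\to\tau_{\le1}Rf_*\hol_X^*$ maps to $Rf_*\ZZ$, and its
truncation in degrees $\ge1$ is the complex
$R^1f_*\hol_X\to R^1f_*\hol_X^*$.

Since $H^3(B,\ZZ)=0$ and $f^*$ is injective on $H^4(B,\ZZ)$, the Leray
spectral sequence yields an exact sequence
\begin{equation}\label{leray}
H^0(B,R^2f_*\ZZ)\xrightarrow{\ d_2\ }H^2(B,R^1f_*\ZZ)\to H^3(X,\ZZ).
\end{equation}
By Lemma \ref{mult}(3), $\lambda$ induces a map $\sA\to\sP$. We define the
{\bf class} $c(\varphi)\in H^3(X,\ZZ)$ of $\varphi\in\Sha$ as the image of
$\delta(\lambda\varphi)$.

By \eqref{leray}, $c(\varphi)$ is torsion exactly when
$\delta(\lambda\varphi)$ lies rationally in the image of $d_2$. The last two
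theorems of \cite[\S1.2]{Aba24} therefore give the following.

\begin{thm}[Abasheva]\label{abasheva}
One has $b_2(X^\varphi)=b_2(X)$ if and only if $c(\varphi)$ is torsion. This
is the case whenever $X^\varphi$ is in Fujiki's class.
\end{thm}

\section{Twists with vanishing class}\label{s:crit}

We consider three conditions on a projective Lagrangian fibration.
\begin{enumerate}
\item[(K)] The kernel of $\lambda\colon P\to\widehat P$ is a constant group
$G$. Its action extends to a symplectic action on $X$, and the fixed locus of
each $a\in G\setminus\{0\}$ has codimension greater than $2$.
\item[(D)] Every section in $H^0(B,R^2f_*\ZZ)$ agrees over $U$ with the image
of a class in $H^2(X,\ZZ)$.
\item[(T)] $H^3(X,\ZZ)$ is torsion free.
\end{enumerate}
The role of (T) is to turn the conclusion of Theorem \ref{abasheva} into the
hypothesis of the next result.

\begin{thm}\label{criterion}
Assume {\rm(K)} and {\rm(D)}, and let $c(\varphi)=0$. Then there are
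$\tau\in\Sha^0$ and a bimeromorphic map $X^\tau\dashrightarrow X^\varphi$
over $B$. In each chart $X_{W_i}$, it is the translation by a holomorphic
section of $P$ over $W_i\cap U$.
\end{thm}

\begin{proof}
{\bf Step 1: local line bundles.}
By \eqref{leray} we have $\delta(\lambda\varphi)=d_2(s)$ for some section $s$
of $R^2f_*\ZZ$. As $d_2$ kills the image of $H^2(X,\ZZ)$, condition (D) allows
us to assume that $s|_U=0$. The sheaf $R^2f_*\hol_X$ is torsion free, so $s$
is a section of $\sN$. After changing the sign of $s$ if necessary, we get
$\delta(\lambda\varphi-\partial s)=0$.

The kernel of $\delta$ is the image of $H^1(B,R^1f_*\hol_X)$, which equals
$\lambda(\Sha^0)$ by (b). Hence there is $\tau\in\Sha^0$ such that
$\psi=\varphi-\tau$ satisfies $\lambda\psi=\partial s$. On a fine covering of
$B$ by balls $W_i$ we thus find line bundles $L_i$ on $X_{W_i}$, lifting $s$
in \eqref{pic}, with
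$$L_i\otimes L_j^{-1}=\lambda(\psi_{ij})\quad\text{in }R^1f_*\hol_X^* .$$
Since $s|_U=0$, the bundle $L_i$ defines a holomorphic section $l_i$ of
$\widehat P$ over $W_i\cap U$, and $l_i-l_j=\lambda(\psi_{ij})$.

The section $l_i$ is meromorphic on $W_i$, with respect to any projective
compactification of $\widehat P$ over $B$. To see this, let $b\in W_i$. By
relative GAGA, the germ of $L_i$ along $X_b$ comes from a line bundle on the
scheme $X\times_B\operatorname{Spec}\hol^{\mathrm{an}}_{B,b}$. On the generic
fibre, that bundle is a point of $\widehat P$ with values in the field of
germs of meromorphic functions at $b$. As $\lambda$ is finite and algebraic,
any single valued lift of a meromorphic section of $\widehat P$ to $P$ is
meromorphic too.

{\bf Step 2: lifting through the polarization.}
Translation by $\psi_{ij}$ identifies $\lambda^{-1}(l_j)$ with
$\lambda^{-1}(l_i)$. These sets therefore glue to a principal $G$-bundle
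$U'\to U$. We claim that it is trivial. The group $G$ is abelian, and
$H_1(U,\ZZ)$ is generated by meridians. So it suffices to show that the
monodromy $a\in G$ around a prime divisor $D\subset B\setminus U$ is zero.

Let $m$ be the order of $a$, and put $\zeta=\exp(2\pi\sqrt{-1}/m)$. Take a
general small disc $\Delta\subset W_i$ transversal to $D$, and let
$\Delta'\to\Delta$ be the covering $z\mapsto z^m$ branched at $\Delta\cap D$.
Over the punctured disc $\Delta'\setminus\{0\}$, the section $l_i$ lifts to a
section $g$ of $P$, meromorphic at $0$, with $g(\zeta z)=g(z)+a$. By Lemma
\ref{mult}(2) there is a section $x\colon\Delta\to X$. Then
$$y(z)=x(z^m)+g(z)$$
is meromorphic, hence extends to a holomorphic map $y\colon\Delta'\to X$. It
satisfies $y(\zeta z)=a\cdot y(z)$, so $a$ fixes $y(0)$.

Suppose $a\ne0$. Then $a$ acts freely on $X_U$, and we have shown that its
fixed locus has a component $Z$ with $f(Z)=D$. Now $Z$ is a symplectic
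submanifold. The Hamiltonian vector fields of local functions on $B$ are
$a$-invariant, hence tangent to $Z$. Along $Z$ they are the Hamiltonian fields
of the restricted functions. At a general point of $Z$ they thus span an
isotropic subspace of $T_Z$ of dimension $\dim D=n-1$. It follows that
$\dim Z\ge2n-2$, contrary to (K). This proves the claim.

{\bf Step 3: gluing.}
A section of $U'\to U$ is a collection of sections $g_i$ of $P$ over
$W_i\cap U$ with
$$\lambda(g_i)=l_i,\qquad g_i-g_j=\psi_{ij}.$$
By Step 1, $g_i$ is meromorphic on $W_i$. The action of $P$ on $X_U$ is
algebraic, so translation by $g_i$ is a bimeromorphic self-map of $X_{W_i}$.
The identity $g_i+\tau_{ij}=(\tau_{ij}+\psi_{ij})+g_j$ says that these maps
glue to a map $X^\tau\dashrightarrow X^{\tau+\psi}=X^\varphi$.
\end{proof}

For the known types, (K) is due to Kim \cite[Theorem 1.1 and the discussion
following it]{Kim21}. He shows that $\ker\lambda$ is a constant group $G$ of
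automorphisms of $X$ acting trivially on $H^2(X,\ZZ)$, and that the singular
locus of $X/G$ has codimension at least $4$. For $\Kn$ and OG10 the group $G$
is trivial.

\section{The degree of a local cohomology class}\label{s:deg}

A section $s\in H^0(B,R^2f_*\ZZ)$ restricts on $F$ to $k\theta$ for an integer
$k$, which we call its {\bf degree}. Condition (D) compares these degrees
with those of global classes.

\begin{prop}\label{D}
Every projective Lagrangian fibration of known type satisfies {\rm(D)}.
\end{prop}

\subsection{Classes vanishing on the smooth fibres}
We normalize intersection complexes so that they start in degree $0$. The
next lemma holds for any deformation type.

\begin{lem}\label{kernel}
Let $\sK\subset R^2f_*\QQ$ be the subsheaf of the sections vanishing over
$U$.
\begin{enumerate}
\item $\sK\cong\sH^1(\IC(V_\QQ))\oplus\sD$, where $\sD$ has no nonzero global
section if $\NS(X)$ has rank $2$.
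\item If all fibres of $f$ are irreducible, then $\sK=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the decomposition theorem \cite{BBD82}, $Rf_*\QQ$ is a sum of complexes
$\IC_Z(L)[-k]$. If $Z$ has codimension $e$, Verdier duality pairs such a
summand with $\IC_Z(L^\vee)[-(2n+2e-k)]$. The fibres have dimension $n$, so
$k\ge2e$. Hence the only summands contributing to $R^2f_*\QQ$ are
$$\IC(\Lambda^2V_\QQ)[-2],\qquad \IC(V_\QQ)[-1],\qquad \IC_D(L_D)[-2],$$
with $D$ a divisor. The first contributes $j_*\Lambda^2V_\QQ$, and the others
contribute $\sK$. Let $\sD$ be the contribution of those of the third kind.

Then $H^0(B,\sD)$ is a subspace of $H^2(X,\QQ)$ which meets $\QQ\ell$
trivially and consists of classes vanishing on $X_U$. Such classes are
combinations of divisors, and they vanish on $F$. If $\NS(X)$ has rank $2$,
they are multiples of $\ell$. This proves (1).

The dual summands show that $R^{2n}f_*\QQ$ contains the direct sum of $\QQ$,
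of $\sH^1(\IC(V_\QQ))$ and of the sheaves $\sH^0(\IC_D(L_D^\vee))$. If the
fibres are irreducible, its stalks are one dimensional, and (2) follows.
\end{proof}

\subsection{The case of divisibility one}
The Fujiki relation gives
$$\int_Fx^n=\int_Xx^n\ell^n=n!\,c_X\,(x,\ell)^n .$$
Here $c_X=1$ for $\Kn$ and OG10, and $c_X=n+1$ for $\Kum_n$ and OG6. The
polarization types were computed in \cite{Wie16}, \cite{Wie18}, \cite{MR21},
\cite{MO22}, and in each case $\int_F\theta^n=n!\,c_X$. Therefore
\begin{equation}\label{restr}
x|_F=(x,\ell)\,\theta\qquad\text{for }x\in H^2(X,\QQ).
\end{equation}
Let $d$ be the {\bf divisibility} of $\ell$, the positive generator of
$(H^2(X,\ZZ),\ell)$. By \eqref{restr}, condition (D) says that $d$ divides
the degree of every section of $R^2f_*\ZZ$.

For $d=1$ there is nothing to prove. This covers OG6 and OG10. Indeed,
$\ell/d$ is an isotropic element of order $d$ in the discriminant group. But
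on nonzero elements the discriminant form takes only the values
$-\frac12,-1$, respectively $-\frac23$, modulo $2\ZZ$.

\subsection{The case $d>1$: Beauville--Mukai systems}
Let $S$ be a K3 surface or an abelian surface with $\NS(S)=\ZZ H$, $H$ ample.
Let $v=(0,dH,\chi)$ with $d\ge2$ and $\gcd(d,\chi)=1$. Let $M$ be the moduli
space of stable sheaves with Mukai vector $v$ in the first case, and a fibre
of its Albanese map in the second. (These fibres are permuted transitively by
translations and by tensoring with $\Pic^0(S)$.) Taking supports defines a
Lagrangian fibration of $M$ over a linear system of class $dH$. We call it a
{\bf standard model}.

The Mukai map $\mu\colon v^\perp\to H^2(M,\ZZ)$ is a Hodge isometry
\cite{Yos01}, and $\ell=\pm\mu(0,0,1)$. It follows that $\NS(M)$ has rank
$2$, that $\ell$ has divisibility $d$, and that $\ell^\perp/\ZZ\ell$ is the
Hodge structure $H^\perp\subset H^2(S,\ZZ)$.

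\begin{lem}\label{standard}
A standard model satisfies {\rm(D)}.
\end{lem}

\begin{proof}
Let $C_0\subset S$ be a smooth curve of class $H$; its genus $g$ is at least
$2$. Write $d=r_1+r_2$ and $\chi=\chi_1+\chi_2$, with $r_i>0$ and
$r_1\chi-d\chi_1=1$. Choose stable bundles $E_i$ on $C_0$ of rank $r_i$ and
Euler characteristic $\chi_i$. Every nonsplit extension of $E_2$ by $E_1$ is
stable \cite[Lemma 2.1]{Ram73}, and
$\dim\Ext^1_{C_0}(E_2,E_1)\ge r_1r_2(g-1)+1\ge2$. So a pencil of extensions
$$0\to E_1\boxtimes\hol(1)\to\mathcal E\to E_2\boxtimes\hol\to0$$
defines a map from $R=\PP^1$ to the moduli space. In the abelian case we take
for $M$ the Albanese fibre containing its image. Then $B=|dC_0|$, and $R$
maps into the fibre over the point $o=[dC_0]$.

The Mukai vector of $E_1$ is
$v_1=(0,r_1H,\chi_1)=\frac{r_1}{d}\,v-\frac1d\,(0,0,1)$. By the definition of
$\mu$ we have $\mu(w)\cdot R=\pm\langle w,v_1\rangle$ for $w\in v^\perp$.
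Hence
\begin{equation}\label{line}
x\cdot R=\pm(x,\ell)/d\qquad\text{for }x\in H^2(M,\QQ).
\end{equation}

Next we check that $\sH^1(\IC(V_\QQ))_o=0$. The system $|dC_0|$ has no base
points, so the universal curve $\pi\colon\sC\to B$ has smooth total space.
Over a dense open set, $V_\QQ$ is a direct summand of $R^1\pi_*\QQ$. The
decomposition theorem for $\pi$ then shows that
$\QQ\oplus\sH^1(\IC(V_\QQ))$ is a direct summand of $R^2\pi_*\QQ$. The stalk
of the last sheaf at $o$ is $H^2(C_0,\QQ)=\QQ$, as required.

Finally, let $s\in H^0(B,R^2f_*\ZZ)$ have degree $k$. Choose $h\in H^2(M,\QQ)$
with $(h,\ell)=1$. By \eqref{restr}, $s-kh$ is a global section of $\sK$. By
Lemma \ref{kernel}(1) and the previous paragraph, it vanishes at $o$. So
\eqref{line} gives $s_o\cdot R=\pm k/d$, and the left hand side is an
integer.
\end{proof}

\subsection{The case $d>1$: arbitrary fibrations}
For type $\Kn$ the following lemma is essentially contained in \cite{Mar14},
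and we follow the same method for both series.

\begin{lem}\label{dense}
Let $f$ be of type $\Kn$ or $\Kum_n$, with $d>1$. Then there are arbitrarily
small deformations of $f$ which are isomorphic to degenerate twistor
deformations of standard models.
\end{lem}

\begin{proof}
By \cite{Mat16}, $f$ extends to a family of Lagrangian fibrations
$f_t\colon X_t\to\PP^n$ over the germ $T$ of the deformations keeping $\ell$
of type $(1,1)$. Take $t$ very general, so that $\NS(X_t)=\ZZ\ell$. Then the
Hodge structure $\ell^\perp/\ZZ\ell$ of $X_t$ has no nonzero Hodge class.

By the classification of isotropic classes up to monodromy, the pair
$(X,\ell)$ is deformation equivalent to the pair given by a standard model
(\cite[\S\S2--3]{Mar14}, \cite[\S6]{Wie16}, \cite[\S\S5--6]{Wie18}). Let the
marked polarized surface $(S,H)$ of this model vary. Outside a locally finite
union of hypersurfaces, the moduli spaces form a smooth family over a
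connected base. By the surjectivity of the period map for K3 and abelian
surfaces, we reach every point without Hodge classes in the relevant component
of the period domain of $H^\perp$.

Thus there are a standard model $M$ and a parallel transport operator
$H^2(M,\ZZ)\to H^2(X_t,\ZZ)$ which preserves $\ell$ and is a Hodge isometry
on $\ell^\perp/\ZZ\ell$. Under this operator the period of $X_t$ corresponds
to $[\sigma_M]+u\ell$ for some $u\in\CC$. By \S\ref{ss:facts}(a), this is the
period of a degenerate twistor deformation $M'$ of $M$.

On $M'$ and on $X_t$ the class of any curve is a positive multiple of $\ell$.
So their K\"ahler cones are the whole positive cones \cite{Bou01}. The
Torelli theorem \cite[Theorem 1.3]{Mar11} now gives an isomorphism
$M'\cong X_t$ preserving $\ell$, and hence the fibrations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{D}]
We may assume $d>1$. Let $\mathbf f\colon\mathcal X\to B\times T$ be the
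family just used. By proper base change, $s\in H^0(B,R^2f_*\ZZ)$ is a section
of $R^2\mathbf f_*\ZZ$ over the compact set $B\times\{0\}$. It therefore
extends to a neighbourhood of this set. For small $t$ we obtain a section of
$R^2f_{t*}\ZZ$ of the same degree. Choose $t$ as in Lemma \ref{dense}. As a
differentiable map, $f_t$ is then a standard model with the same divisibility
$d$. By Lemma \ref{standard}, $d$ divides the degree.
\end{proof}

\section{The third integral cohomology}\label{s:tors}

\begin{prop}\label{T}
Every hyperk\"ahler manifold of known type satisfies {\rm(T)}.
\end{prop}

This is due to Markman \cite{Mar07} for $\Kn$, and to Hartlieb and Verni
\cite{HV25} for $\Kum_n$ with $n$ even, after Kapfer and Menet had treated
$n=2$. We give proofs for the other cases. It suffices to consider one
manifold of each type. Since $X$ is simply connected, (T) is equivalent to
each of the following:
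\begin{itemize}
\item $\dim H^2(X,\FF_p)\le b_2(X)$ for all primes $p$;
\item $\Br(X)$ equals its divisible part
$\Br^0(X)=\big(H^2(X,\ZZ)/\NS(X)\big)\otimes\QQ/\ZZ$.
\end{itemize}

\subsection{Generalized Kummer varieties}
Let $A$ be an abelian surface, and let $X\subset A^{[n+1]}$ and
$\overline X\subset\Sym^{n+1}A$ be the fibres over $0$ of the sum maps. We
pass to the infinite symmetric product, a device used for a related purpose
in \cite[Lemma 4.4]{FRTV26}.

Give $A$ a cell structure with the single vertex $0$, and embed $\Sym^mA$ in
$\Sym^{m+1}A$ by adding $0$. The complement is stratified by contractible
sets $\prod_i\Sym^{k_i}(\RR^{e_i})$, with $\sum k_i=m+1$ and $e_i\ge1$. The
Borel--Moore homology of $\Sym^k(\RR^e)$ vanishes in degrees less than $k$.
For $e=1$ this space is a line or is homeomorphic to a closed half-space. For
$e\ge2$ its one point compactification is $(2k+e-3)$-connected
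\cite[Theorem 1.3]{Kal08}.

Hence the pair $(\Sym^{m+1}A,\Sym^mA)$ has no homology in degrees $\le m$,
for any local coefficients. For $m\ge2$ both spaces have fundamental group
$H_1(A,\ZZ)$, so the pair is $m$-connected. As $n+1\ge3$, the Dold--Thom
theorem gives
$$\pi_2(\Sym^{n+1}A)=\pi_2(\Sym^\infty A)=H_2(A,\ZZ)=\ZZ^6 .$$
The sum map is a fibre bundle over the aspherical space $A$, and its fibre
$\overline X$ is simply connected. Thus
$H_2(\overline X,\ZZ)=\pi_2(\overline X)=\ZZ^6$.

A fibre of the Hilbert--Chow map $\rho\colon X\to\overline X$ is a product of
punctual Hilbert schemes, and has the homology of the corresponding product
of Hilbert schemes of $\CC^2$. By \cite{ES87} it has no odd homology, and its
$H_2$ is generated by one class for each factor of length at least $2$. Each
of these classes is homologous in $X$ to a general fibre $R\cong\PP^1$ of the
exceptional divisor, which is irreducible for $n\ge2$.

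So $R^1\rho_*\FF_p=0$, and a class in $H^2(X,\FF_p)$ which vanishes on $R$
vanishes on all fibres of $\rho$. Such a class comes from $\overline X$. We
conclude that $\dim H^2(X,\FF_p)\le6+1=b_2(X)$.

\subsection{O'Grady's tenfolds}
Let $\Xi\subset\PP^5$ be a general cubic fourfold, and
$\pi\colon\sY\to B=(\PP^5)^\vee$ the family of its hyperplane sections. The
intermediate Jacobian fibration has a compactification $f\colon X\to B$ of
type OG10 \cite{LSV17}. We compare $X$ with $\sY$, as is done in
\cite{DMS24}. In this subsection the coefficients are $\FF_p$ unless
indicated, and $\overline V=V\otimes\FF_p=(R^3\pi_*\FF_p)|_U$.

Let $B_1\subset B$ be the set of the sections which are smooth or have a
single node. Its complement $Z$ has codimension $2$, so
$H^2(X)=H^2(X_{B_1})$. Over $b\in B_1\setminus U$, the fibre $X_b$ is
Mumford's rank one degeneration \cite[\S1]{LSV17}. It is obtained from a
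$\PP^1$-bundle over an abelian fourfold by gluing two disjoint sections. The
vanishing cycle sequence reads
$$0\to H^1(X_b)\to H^1(F)\xrightarrow{\ \gamma\ }\FF_p\to H^2(X_b)\to H^2(F),$$
where $\gamma$ is the pairing with the vanishing cycle of the node. By
Lefschetz theory the vanishing cycles are conjugate up to sign, and they
generate $H_1(F,\ZZ)$. So $\gamma\ne0$. It follows that over $B_1$ we have
$R^1f_*\FF_p=j_*\overline V$ and
$R^2f_*\FF_p\subset j_*\Lambda^2\overline V$.

An endomorphism of $\overline V$ commutes with the Picard--Lefschetz
transvections. It thus preserves the line spanned by each vanishing cycle,
always with the same eigenvalue, and so it is a scalar. As $\overline V$ is
self-dual, the invariants in $\Lambda^2\overline V$ have dimension at most
one. The Leray spectral sequence over $B_1$ gives
$$\dim H^2(X)\le1+\dim H^1(B_1,j_*\overline V)+1 .$$
Since $b_2(X)=24$, it remains to prove the following.

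\begin{claim}
$\dim H^1(B_1,j_*\overline V)\le22$.
\end{claim}

\begin{proof}
Let $h$ and $\xi$ be the hyperplane classes of $\Xi$ and $B$. The lattice
$H^4(\Xi,\ZZ)$ is unimodular and $h^2$ is primitive, so there is a class $x$
with $x\cdot h^2=1$. Over $B_1$, the classes $1,h,x,xh$ restrict to a basis
of the even cohomology of every fibre of $\pi$, again because $\gamma\ne0$.
The only odd direct image is $R^3\pi_*\FF_p=j_*\overline V$. Cup product with
these four classes and integration along the fibres split off the even part
of $R\pi_*\FF_p$. Writing $\sY_1=\pi^{-1}(B_1)$, we get
\begin{equation}\label{split}
H^4(\sY_1)=\pi^*H^4(B_1)\oplus\FF_p\,\xi h\oplus\FF_p\,x
\oplus H^1(B_1,j_*\overline V).
\end{equation}

The cokernel of $H^4(\sY)\to H^4(\sY_1)$ embeds in
$H^5(\sY,\sY_1)=H_{11}(\sY_Z)$, whereas $H^4(B_1)$ maps onto
$H^5(B,B_1)=H_5(Z)$. Every fibre of $\pi$ is an integral cubic threefold with
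isolated singularities, so $R^5\pi_*\FF_p=0$ and $R^6\pi_*\FF_p=\FF_p$. As
$Z$ has real dimension $6$, integration $H^{11}(\sY_Z)\to H^5(Z)$ is
injective. Dually, $\pi^*\colon H_5(Z)\to H_{11}(\sY_Z)$ is surjective. Hence
$H^4(\sY_1)$ is spanned by $\pi^*H^4(B_1)$ and the image of $H^4(\sY)$.

By \eqref{split}, $H^1(B_1,j_*\overline V)$ is therefore a quotient of
$H^4(\sY)/\langle\xi^2,\xi h,x\rangle$. Since $\sY$ is a $\PP^4$-bundle over
$\Xi$, this space is $H^4(\Xi)/\FF_p\,x$, of dimension $22$.
\end{proof}

\subsection{O'Grady's sixfolds}
We use a variant of the rational double covering found by Mongardi,
Rapagnetta and Sacc\`a \cite{MRS18}.

Let $(A,\Theta)$ be a principally polarized abelian surface with
$\NS(A)=\ZZ\Theta$ and $\Theta$ symmetric. The members of $B=|2\Theta|$ are
the preimages of the plane sections of the Kummer quartic $A/{\pm1}$. Let $S$
be the minimal resolution of this quartic, and $H$ the class of a plane
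section. We recall some classical facts \cite[Chapter 10]{BL04}.
\begin{itemize}
\item The singular plane sections are parametrized by sixteen planes
$\Pi_i\subset B$, one for each node $i\in A[2]$, and by the dual quartic $Q$.
\item A general point of $Q$ gives an irreducible curve with one node, whose
preimage in $A$ is of the form $\Theta_x+\Theta_{-x}$.
\item $Q$ is a Kummer quartic. For each node $\nu$ of $Q$, put
$I_\nu=\{i\mid\nu\in\Pi_i\}$. In suitable coordinates on $A[2]=\FF_2^4$, the
sets $I_\nu$ are the translates of $\{x_1x_2+x_3x_4=1\}$.
\end{itemize}

Let $C$ be the generic plane section, a curve of genus $3$ over $k=\CC(B)$,
and let $J$ be its Jacobian. The preimage $\widetilde C$ of $C$ in $A$ is the
\'etale double covering given by a point $\eta\in J[2](k)$. A conic on the
Kummer quartic cuts out a divisor of degree $2$ on $C$. Hence
$\Pic^4(C)\cong\Pic^2(C)\cong J$, and $J$ has a theta divisor $\vartheta$
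defined over $k$.

Let $Y\to B$ be the moduli space of sheaves on $S$ with Mukai vector
$(0,H,2)$, stable for a generic polarization. It has type
$\mathrm{K3}^{[3]}$ and generic fibre $\Pic^4(C)\cong J$. Let $X\to B$ be the
symplectic resolution of an Albanese fibre of the moduli space of sheaves on
$A$ with Mukai vector $v=(0,2\Theta,4)$. It has type OG6 \cite{PR13}. Its
generic fibre is a fibre of $\Pic^8(\widetilde C)\to A$, which is connected
of dimension $3$. Pulling back line bundles identifies it with
$\Pic^4(C)/\langle\eta\rangle$. So we have a rational map
$$\pi\colon Y\dashrightarrow X$$
of degree $2$, whose involution $\iota$ is the tensor product with $\eta$.
Write $\CC(Y)=\CC(X)(\sqrt g)$, and put
$$N=\ker\big(\pi^*\colon\Br(X)\to\Br(Y)\big).$$

\begin{lem}\label{lower}
The map $\Br^0(X)\to\Br(Y)$ is surjective, and its kernel has at least $32$
elements.
\end{lem}

\begin{proof}
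Write $T(\cdot)$ for transcendental lattices. By \cite{Rap07} and
\cite{PR13}, $H^2(X,\ZZ)$ is the orthogonal sum of $v^\perp$ and the span of
half the exceptional divisor. If $(r,c,s)\in v^\perp$, then $\Theta\cdot c=2r$,
so $c-r\Theta\in T(A)$. Hence $H^2(X,\ZZ)=T(X)\oplus\NS(X)$, where
$T(X)=T(A)$ has rank $5$ and discriminant $2$ in absolute value. On the other
hand $T(Y)=T(S)\cong T(A)(2)$ by \cite{Nik75}.

The Fujiki relations are $\int_Xx^6=60(x,x)^3$ and $\int_Yy^6=15(y,y)^3$. As
$\pi$ has degree $2$, the map $\pi^*\colon T(X)\to T(Y)$ multiplies the form
by $2$. Comparing discriminants, we see that it is bijective.

The $H^2(S,\ZZ)$-components of the vectors orthogonal to $(0,H,2)$ form a
subgroup of index $2$. So $H^2(Y,\ZZ)/\NS(Y)$ has index at most $2$ in
$T(S)^\vee$, which contains $T(S)$ with index $2^6$. Therefore
$\pi^*\colon H^2(X,\ZZ)/\NS(X)\to H^2(Y,\ZZ)/\NS(Y)$ is injective, with image
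of finite index at least $2^5$. Now tensor with $\QQ/\ZZ$, and use
$\Br(Y)=\Br^0(Y)$.
\end{proof}

\begin{lem}\label{upper}
The group $N$ has at most $32$ elements.
\end{lem}

\begin{proof}
An element $\alpha\in N$ is a quaternion class $(g,u)$ with $u\in\CC(X)^*$,
and $u$ matters only modulo norms from $\CC(Y)$. The residues of $\alpha$ at
all divisorial valuations of $\CC(X)$ vanish.

{\bf Step 1: the generic fibre.}
The covering $J\to J/\langle\eta\rangle$ is \'etale. By the vanishing of the
residues, it splits over every prime divisor along which $u$ has odd order.
So on $J$ we can write $\dv(u)=E+\iota^*E$. The translation $\iota$ acts
trivially on $\NS(J)$ and on $\Pic^0(J)$. Hence $\hol_J(E)$ is a $2$-torsion
line bundle.

{\bf Step 2: a residue above $Q$.}
Let $\Lambda$ be the local ring of $B$ at the generic point of $Q$, with
uniformizer $t$. The scheme $Y_\Lambda$ is regular. Its closed fibre $Y_0$ is
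the compactified Jacobian of an irreducible curve with one node.
Geometrically, $Y_0$ is a $\PP^1$-bundle over an abelian surface with two
disjoint sections glued. Let $Z$ be its double locus.

The bundle $\eta$ is nontrivial on the nodal curve and trivial on its
normalization. So $\iota$ acts on $Y_\Lambda$ with fixed locus $Z$. At the
generic point of $Z$, choose anti-invariant generators $x,x'$ of the ideal of
$Z$. We may take $g=x^2$. The leading term of $t$ is a nondegenerate
quadratic form $q(x,x')$ over $\CC(Z)$. Blowing up $Z$ defines a divisorial
valuation of $\CC(X)$ with residue field $\CC(Z)(x'/x)$, for which $g$ and
$t$ both have order $1$.

On $Y_\Lambda$ we have $\dv(u)=\overline E+\iota^*\overline E+mY_0$, where
$\overline E$ is the closure of $E$. Let $y$ be an equation of $\overline E$
at the generic point of $Z$. Then
$$u=y\,\iota^*(y)\,t^m\,e$$
with $e$ an invariant unit, and $\alpha=(g,t^me)$. The residue of $\alpha$ is
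the class of $q(1,x'/x)^m\,e|_Z$ modulo squares. Consequently
\begin{equation}\label{residue}
m\text{ is even},\qquad e|_Z\text{ is a square in }\CC(Z).
\end{equation}

{\bf Step 3: one can take $u\in k^*$.}
The function $t^m/u$ trivializes $\hol(\overline E+\iota^*\overline E)$, and
hence the square of $\hol(\overline E)|_Z$. In this trivialization, the square
of the rational section $1/y$ of $\hol(\overline E)|_Z$ is $e|_Z$. By
\eqref{residue}, $\hol(\overline E)|_Z$ is trivial.

The group $\Pic(J)[2]=\Pic(Y_\Lambda)[2]$ injects into the Picard group of
the geometric closed fibre. There, a torsion line bundle which is trivial on
$Z$ is trivial on the $\PP^1$-bundle, and so is given by a gluing constant.
Thus at most one nonzero element of $\Pic(J)[2]$ is trivial on $Z$. The
bundle $\hol(\iota^*\vartheta-\vartheta)$ is such an element, because $\iota$
is the identity on $Z$. It follows that
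$$E=\dv(w)+\epsilon\,(\iota^*\vartheta-\vartheta),
\qquad w\in\CC(Y)^*,\ \epsilon\in\{0,1\}.$$
Then $u/(w\,\iota^*w)$ has trivial divisor on $J$, and so lies in $k^*$.

We have shown that $N$ is a quotient of the group
$$\widetilde N=\{\kappa\in k^*/k^{*2}\mid(g,\kappa)\in\Br(X)\}.$$

{\bf Step 4: $|\widetilde N|\le2^{10}$.}
Let $\kappa\in\widetilde N$. Over the generic point of a prime divisor
$D\ne Q,\Pi_i$, the map $\pi$ is an \'etale double covering of smooth
families with connected fibres. So $\kappa$ has even order along $D$. By
\eqref{residue}, applied with $E=0$, we may also assume that $\kappa$ is a
unit along $Q$. Moreover $\kappa|_Q$ is then a square, since $Z$ is
geometrically integral over $\CC(Q)$.

Thus $\kappa$ is determined by the set $I$ of the $i\in A[2]$ such that
$\kappa$ has odd order along $\Pi_i$. The order of $\kappa|_Q$ along the
exceptional curve over a node $\nu$ is congruent to $|I\cap I_\nu|$ modulo
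$2$. So all the numbers $|I\cap I_\nu|$ are even. The translates of the
function $x_1x_2+x_3x_4$ span a space of dimension $6$, generated by this
function and the affine functions. Hence there are at most $2^{16-6}$
possible sets $I$.

{\bf Step 5: at least $2^5$ elements of $\widetilde N$ are norms.}
Let $I\subset A[2]$ be the support of one of the $32$ affine functions. There
is a double covering of $S$ branched exactly along the exceptional curves
indexed by $I$ \cite{Nik75}. Its restriction to $C$ defines a $2$-torsion
point, hence a $2$-torsion line bundle $L=\hol_J(E)$ defined over $k$. Write
$\iota^*E-E=\dv(w)$, and put $\kappa=w\,\iota^*w\in k^*$. Then $(g,\kappa)=0$.
The two descents of $L$ to $J/\langle\eta\rangle$ correspond to the square
roots of $\kappa$, so their field of definition is $k(\sqrt\kappa)$.

We compute the ramification of this field along $\Pi_i$. Let $C_b$ be a
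nearby smooth plane section, and identify its first homology and cohomology.
The dual of $\Pic^0(C_b)/\langle\eta\rangle$ is
$$H^1(C_b,\RR)/H',\qquad
H'=\{z\in H^1(C_b,\ZZ)\mid z\cdot\eta\equiv0\bmod2\}.$$
A descent of $L$ is represented by $z/2$, where $z$ modulo $2$ is the class of
our double covering. The monodromy around $\Pi_i$ is the square of the Dehn
twist along a loop $\gamma_i$, which generates the local fundamental group of
the $i$-th node. It sends $z/2$ to $z/2\pm(z\cdot\gamma_i)\gamma_i$.

Now $\eta\cdot\gamma_i$ is odd, so $\gamma_i\notin H'$. Also $z\cdot\gamma_i$
is odd exactly when $i\in I$. Hence $\kappa$ has odd order along $\Pi_i$
exactly when $i\in I$. We have found $32$ distinct elements in the kernel of
$\widetilde N\to N$, and so $|N|\le2^{10}/2^5$.
\end{proof}

By Lemma \ref{lower} we have $\Br(X)=\Br^0(X)+N$. The two lemmas together
give $N\subset\Br^0(X)$. This proves (T) for OG6, and completes the proof of
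Proposition \ref{T}.

\section{Proof of the main results}\label{s:proof}

As explained in \S\ref{ss:facts}, we may assume that $X$ is projective.
Conditions (K), (D) and (T) hold, by Kim's theorem and by Propositions
\ref{D} and \ref{T}.

\begin{proof}[Proof of Theorem \ref{bimero}]
Theorem \ref{abasheva} gives $(1)\Rightarrow(2)$. If (2) holds, then
$c(\varphi)$ is torsion, hence zero by (T), and Theorem \ref{criterion} gives
(3). Finally $(3)\Rightarrow(1)$, because $X^\tau$ is K\"ahler.

For the types $\Kn$, OG6 and OG10 one has $b_3(X)=0$ (see \cite{MRS18} and
\cite{dCRS21} for the last two). So $c(\varphi)=0$ for every $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A K\"ahler twist $X^\varphi$ is bimeromorphic to some $X^\tau$ with
$\tau\in\Sha^0$. So it is simply connected and has $h^{2,0}=1$. It is
holomorphic symplectic \cite[Corollary 3.7]{AR25}, hence hyperk\"ahler. As in
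\cite{Bai26}, we conclude by Huybrechts' theorem that bimeromorphic
hyperk\"ahler manifolds are deformation equivalent \cite[Theorem 2.5]{Huy03}.
Indeed, $X^\tau$ is a deformation of $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{integral}]
We show that the local translations $g_i$ of Theorem \ref{criterion} are
biholomorphic. They preserve the volume form $\sigma^n$, so they are
isomorphisms in codimension one. Let $L$ be ample on $X$, and let $L'$ be the
strict transform of $L|_{X_{W_i}}$ under $g_i$. The class $c_1(L')-c_1(L)$
vanishes on the smooth fibres. By Lemma \ref{kernel}(2) it vanishes
rationally on all fibres, so $L'$ is relatively ample. Now $g_i$ identifies
the algebras $\bigoplus_mf_*L^m$ and $\bigoplus_mf_*L'^m$, and is therefore
an isomorphism. Hence $X^\varphi\cong X^\tau$ over $B$.

Sacc\`a's compactified Albanese fibration \cite[Theorem 6.13]{Sac24} is a
projective twist with a section. So it is isomorphic to some $X^\tau$ with
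$\tau\in\Sha^0$. Since $X^\tau\to B$ and $f$ are the same differentiable
fibration, $f$ has a $C^\infty$ section.
\end{proof}

\section{Remarks on other deformation types}

We have not proved Sacc\`a's conjecture for hyperk\"ahler manifolds outside
the known types, should any exist. The deformation type entered only through
(K), (D) and (T). So Theorem \ref{main}, the equivalences of Theorem
\ref{bimero} and Corollary \ref{integral} hold for every projective
Lagrangian fibration satisfying these three conditions.

For instance, (K) and (D) are automatic if some class in $H^2(X,\ZZ)$
restricts to a principal polarization on the smooth fibres. For such a
fibration, a counterexample $X^\varphi$ to the conjecture would provide a
nonzero torsion class $c(\varphi)\in H^3(X,\ZZ)$.

\begin{thebibliography}{FRTV26}

\bibitem[Aba24]{Aba24}
Anna Abasheva, Shafarevich--Tate groups of holomorphic Lagrangian fibrations
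II, arXiv:2407.09178.

\bibitem[AR25]{AR25}
Anna Abasheva and Vasily Rogov, Shafarevich--Tate groups of holomorphic
Lagrangian fibrations, Math. Z. 311 (2025), Paper No. 4.

\bibitem[Bai26]{Bai26}
David Zhiyuan Bai, Topology of projective Tate--Shafarevich twists,
arXiv:2602.21554.

\bibitem[BBD82]{BBD82}
Alexander Beilinson, Joseph Bernstein and Pierre Deligne, Faisceaux pervers,
Ast\'erisque 100 (1982).

\bibitem[BL04]{BL04}
Christina Birkenhake and Herbert Lange, Complex abelian varieties, second
edition, Springer, 2004.

\bibitem[Bou01]{Bou01}
S\'ebastien Boucksom, Le c\^one k\"ahl\'erien d'une vari\'et\'e
hyperk\"ahl\'erienne, C. R. Acad. Sci. Paris 333 (2001), 935--938.

\bibitem[dCRS21]{dCRS21}
Mark Andrea de Cataldo, Antonio Rapagnetta and Giulia Sacc\`a, The Hodge
numbers of O'Grady 10 via Ng\^o strings, J. Math. Pures Appl. 156 (2021),
125--178.

\bibitem[DMS24]{DMS24}
Yajnaseni Dutta, Dominique Mattei and Evgeny Shinder, Twists of intermediate
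Jacobian fibrations, preprint (2024).

\bibitem[ES87]{ES87}
Geir Ellingsrud and Stein Arild Str{\o}mme, On the homology of the Hilbert
scheme of points in the plane, Invent. Math. 87 (1987), 343--352.

\bibitem[FRTV26]{FRTV26}
Alessandro Frassineti, Francesca Rizzo, Federico Tufo and Matteo Verni, On
Brauer groups of known Enriques manifolds, arXiv:2605.05450.

\bibitem[FM94]{FM94}
Robert Friedman and John W. Morgan, Smooth four-manifolds and complex
surfaces, Springer, 1994.

\bibitem[HV25]{HV25}
Moritz Hartlieb and Matteo Verni, On the topological Brauer group of
generalized Kummer varieties, arXiv:2512.14262.

\bibitem[Huy03]{Huy03}
Daniel Huybrechts, The K\"ahler cone of a compact hyperk\"ahler manifold,
Math. Ann. 326 (2003), 499--513.

\bibitem[HM25]{HM25}
Daniel Huybrechts and Dominique Mattei, The Tate--\v Safarevi\v c group of a
polarised K3 surface, arXiv:2507.22703.

\bibitem[Kal08]{Kal08}
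Sadok Kallel, Symmetric products, duality and homological dimension of
configuration spaces, Geom. Topol. Monogr. 13 (2008), 499--527.

\bibitem[KV19]{KV19}
Ljudmila Kamenova and Misha Verbitsky, Pullbacks of hyperplane sections for
Lagrangian fibrations are primitive, Commun. Contemp. Math. 21 (2019);
arXiv:1612.07378.

\bibitem[Kim21]{Kim21}
Yoon-Joo Kim, The dual Lagrangian fibration of known hyper-K\"ahler
manifolds, arXiv:2109.03987.

\bibitem[LSV17]{LSV17}
Radu Laza, Giulia Sacc\`a and Claire Voisin, A hyper-K\"ahler
compactification of the intermediate Jacobian fibration associated with a
cubic 4-fold, Acta Math. 218 (2017), 55--135.

\bibitem[Mar07]{Mar07}
Eyal Markman, Integral generators for the cohomology ring of moduli spaces of
sheaves over Poisson surfaces, Adv. Math. 208 (2007), 622--646.

\bibitem[Mar11]{Mar11}
Eyal Markman, A survey of Torelli and monodromy results for
holomorphic-symplectic varieties, in: Complex and differential geometry,
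Springer, 2011, 257--322.

\bibitem[Mar14]{Mar14}
Eyal Markman, Lagrangian fibrations of holomorphic-symplectic varieties of
$K3^{[n]}$-type, in: Algebraic and complex geometry, Springer, 2014,
241--283.

\bibitem[Mat16]{Mat16}
Daisuke Matsushita, On deformations of Lagrangian fibrations, in: K3 surfaces
and their moduli, Birkh\"auser, 2016, 237--243.

\bibitem[MO22]{MO22}
Giovanni Mongardi and Claudio Onorati, Birational geometry of irreducible
holomorphic symplectic tenfolds of O'Grady type, Math. Z. 300 (2022),
3497--3526.

\bibitem[MR21]{MR21}
Giovanni Mongardi and Antonio Rapagnetta, Monodromy and birational geometry
of O'Grady's sixfolds, J. Math. Pures Appl. 146 (2021), 31--68.

\bibitem[MRS18]{MRS18}
Giovanni Mongardi, Antonio Rapagnetta and Giulia Sacc\`a, The Hodge diamond
of O'Grady's six-dimensional example, Compos. Math. 154 (2018), 984--1013.

\bibitem[Nik75]{Nik75}
Viacheslav V. Nikulin, On Kummer surfaces, Math. USSR Izv. 9 (1975),
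261--275.

\bibitem[PR13]{PR13}
Arvid Perego and Antonio Rapagnetta, Deformation of the O'Grady moduli
spaces, J. Reine Angew. Math. 678 (2013), 1--34.

\bibitem[Ram73]{Ram73}
S. Ramanan, The moduli spaces of vector bundles over an algebraic curve,
Math. Ann. 200 (1973), 69--84.

\bibitem[Rap07]{Rap07}
Antonio Rapagnetta, Topological invariants of O'Grady's six dimensional
irreducible symplectic variety, Math. Z. 256 (2007), 1--34.

\bibitem[Sac24]{Sac24}
Giulia Sacc\`a, Compactifying Lagrangian fibrations, preprint (2024).

\bibitem[SV24]{SV24}
Andrey Soldatenkov and Misha Verbitsky, Hermitian-symplectic and K\"ahler
structures on degenerate twistor deformations, arXiv:2407.07867.

\bibitem[Wie16]{Wie16}
Benjamin Wieneck, On polarization types of Lagrangian fibrations, Manuscripta
Math. 151 (2016), 305--327.

\bibitem[Wie18]{Wie18}
Benjamin Wieneck, Monodromy invariants and polarization types of generalized
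Kummer fibrations, Math. Z. 290 (2018), 347--378.

\bibitem[Yos01]{Yos01}
K\=ota Yoshioka, Moduli spaces of stable sheaves on abelian surfaces, Math.
Ann. 321 (2001), 817--884.

\end{thebibliography}
\end{document}
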